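\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\DeclareMathOperator{\numb}{\mathbf{N}}
\newcommand{\plan}{\mathcal{P}}
\newcommand{\doms}{\mathcal{B}}
\newcommand{\subs}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dpq}{D(\mathbf p,\mathbf q)}

\title{The exact maximum number of cycles of a given length\\ in a large planar graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which planar graphs on $n$ vertices have the most cycles of length $k$?
For $k\geq 6$, the leading term of the maximum is known from work of Cox--Martin and Lv et al.\ for even $k$, and of Heath--Martin--Wells and Liu--Wu for odd $k$.
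We determine the maximum exactly, together with all graphs that attain it, for every $k\geq 6$ and all sufficiently large $n$.
The extremal graphs are triangulations obtained by placing a path in each face of a bipyramid over $C_{\lfloor k/2\rfloor}$.
\end{abstract}

\section{Introduction}

Write $\numb(G,H)$ for the number of subgraphs of $G$ isomorphic to $H$, and $\numb_\plan(n,H)$ for the largest value of $\numb(G,H)$ among planar graphs $G$ on $n$ vertices.

Hakimi and Schmeichel~\cite{HS} raised the problem of finding $\numb_\plan(n,C_k)$.
They solved it for $k\in\{3,4\}$ and showed that the order of magnitude is $n^{\lfloor k/2\rfloor}$.
Gy\H{o}ri et al.~\cite{pentagons} later solved the case $k=5$.
For longer cycles, the known results are asymptotic.
Cox and Martin~\cite{CM1,CM2} reduced the even case to an optimization problem over weighted graphs and settled it for lengths up to $12$.
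Lv et al.~\cite{Lv} settled it in general, obtaining $\numb_\plan(n,C_{2m})=(n/m)^m+o(n^m)$ for all $m\geq3$.
Heath, Martin and Wells~\cite{HMW} found a reduction for odd cycles.
They proved that
\begin{equation}\label{eq:known}
\numb_\plan(n,C_{2m+1})=2m\Bigl(\frac nm\Bigr)^m+O(n^{m-1/5})
\end{equation}
for $m\in\{3,4\}$, and came within a factor of $3/2$ for larger $m$.
Recently, Liu and Wu~\cite{LW} proved the weighted inequality conjectured in~\cite{HMW}, and with it \eqref{eq:known} for all $m\geq3$.
Exact answers for large $n$ are available for two related problems: induced $6$-cycles (Savery~\cite{Savery}) and odd cycles in planar graphs with no shorter odd cycle (Wang, Gy\H{o}ri and He~\cite{WGH}).
To our knowledge, $\numb_\plan(n,C_k)$ itself has not been determined for large $n$ for any $k\geq6$.
\medskip

We determine it for all $k\geq 6$, using the following triangulations (see Figure~\ref{fig:sector}).

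\begin{defn}
Let $m\geq3$ and let $\mathbf p,\mathbf q\in\mathbb Z_{\geq0}^m$.
Take a cycle $x_1\cdots x_m$ of \emph{hubs} and two \emph{poles} $c,c'$, each adjacent to every hub.
For each $i$, add paths $c\,u_{i,1}\cdots u_{i,p_i}$ and $c'u'_{i,1}\cdots u'_{i,q_i}$, and join each of their new vertices to $x_i$ and $x_{i+1}$.
The result is the \emph{stacked bipyramid} $\Dpq$.
The paths $u_{i,1}\cdots u_{i,p_i}$ and $u'_{i,1}\cdots u'_{i,q_i}$ are \emph{stalks}.
Together they form \emph{sector} $i$, whose size is $t_i=p_i+q_i$.
\end{defn}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.6pt}]
\node[v,label=left:$x_i$] (x) at (-3,0) {};
\node[v,label=right:$x_{i+1}$] (y) at (3,0) {};
\draw (x)--(y);
\foreach \h in {0.4,0.8,1.2,1.6,2.1,-0.4,-0.8,-1.2,-1.7}
  {\node[v] at (0,\h) {}; \draw (x)--(0,\h)--(y);}
\draw[very thick] (0,0.4)--(0,2.1) (0,-0.4)--(0,-1.7);
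\node[above] at (0,2.15) {$c$};
\node[below] at (0,-1.75) {$c'$};
\end{tikzpicture}
\caption{One sector of a stacked bipyramid, with $p_i=4$ and $q_i=3$.}\label{fig:sector}
\end{figure}

\begin{theorem}\label{main}
Fix $k\geq6$ and set $m=\lfloor k/2\rfloor$.
Let $n$ be sufficiently large and write $n-m-2=mt+r$ with $0\leq r<m$.
An $n$-vertex planar graph has $\numb_\plan(n,C_k)$ copies of $C_k$ if and only if it is isomorphic to a stacked bipyramid $\Dpq$ with
\begin{equation}\label{eq:shape}
p_i,q_i\geq k-3\ \text{ for all $i$},\qquad t_1=\dots=t_r=t+1,\qquad t_{r+1}=\dots=t_m=t.
\end{equation}
\end{theorem}

The number of $k$-cycles in these graphs is a polynomial in $t_1,\dots,t_m$, which Section~\ref{sec:frames} expresses as a finite sum.
In particular, we obtain the true size of the error in \eqref{eq:known}.

\begin{cor}\label{values}
For fixed $k\geq6$ and large $n$, the function $\numb_\plan(n,C_k)$ is a polynomial in $n$ on each residue class modulo $m=\lfloor k/2\rfloor$.
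For $m\geq4$,
\begin{align*}
\numb_\plan(n,C_{2m+1})&=2m\Bigl(\frac nm\Bigr)^m+2m(m^2-m-1)\Bigl(\frac nm\Bigr)^{m-1}+O(n^{m-2}),\\
\numb_\plan(n,C_{2m})&=\Bigl(\frac nm\Bigr)^m+(2m^2-m-2)\Bigl(\frac nm\Bigr)^{m-1}+O(n^{m-2}).
\end{align*}
If $n$ is large and $t_1+t_2+t_3=n-5$, where the integers $t_i$ differ by at most one, then
\begin{align*}
\numb_\plan(n,C_7)&=6t_1t_2t_3+20\sum_{i<j}t_it_j+6\sum_it_i^2+50\sum_it_i-30,\\
\numb_\plan(n,C_6)&=t_1t_2t_3+6\sum_{i<j}t_it_j+4\sum_it_i^2+30\sum_it_i+54.
\end{align*}
\end{cor}

\subsection{Reduction to stacked bipyramids}

The reductions of~\cite{CM1,HMW} lose $O(n^{m-1/5})$ cycles, whereas the conditions in \eqref{eq:shape} can be decided by as few as two cycles.
We therefore need a reduction that describes the extremal graph itself.
Call an $n$-vertex planar graph \emph{extremal} if it has $\numb_\plan(n,C_k)$ copies of $C_k$.

\begin{lemma}[Exact reduction lemma]\label{reduction}
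For large $n$, every extremal triangulation is a stacked bipyramid with $m$ hubs in which $t_i=n/m+o(n)$ for all $i$.
\end{lemma}

What remains is an optimization problem in $2m$ integer variables.

\begin{theorem}\label{optimum}
For large $n$, an extremal stacked bipyramid with $t_i=n/m+o(n)$ for all $i$ satisfies \eqref{eq:shape} after a cyclic shift of the indices.
Moreover, all stacked bipyramids satisfying \eqref{eq:shape} have equally many $k$-cycles.
\end{theorem}

These two statements imply Theorem~\ref{main}.
Indeed, an extremal graph $G$ is a spanning subgraph of an extremal triangulation $D$, and $D$ satisfies \eqref{eq:shape}.
Every edge of $D$ lies in the wheel formed by some hub and its many neighbors, and hence on a $k$-cycle.
Thus $G=D$.
The converse follows from the last sentence of Theorem~\ref{optimum}.

Lemma~\ref{reduction} is proved in Section~\ref{sec:reduction}.
Theorem~\ref{optimum} and Corollary~\ref{values} are proved in Section~\ref{sec:optimum}.

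\subsection{Notation}

Graphs are simple, $P_j$ is the path on $j$ vertices, and the length of a path is its number of edges.
We write $N(v)$ for the neighborhood of $v$, $e(W)$ for the number of edges inside a vertex set $W$, and $s_+$ for $\max\{s,0\}$.
Hubs and sectors are indexed modulo $m$.

We fix $k=2m+\eps$ with $m\geq3$ and $\eps\in\{0,1\}$, and we set
\[
\tau=\frac nm,\qquad \kappa=\begin{cases}1&\text{if }\eps=0,\\ 2m&\text{if }\eps=1.\end{cases}
\]
Asymptotic statements refer to an arbitrary sequence of graphs whose order $n$ tends to infinity, and $n$ is always assumed to be large.
Implicit constants depend only on $k$.

\section{Preliminaries}

By Euler's formula, a planar graph on $v\geq3$ vertices has at most $3v-6$ edges, and at most $2v-4$ if it is bipartite.
We collect some standard facts.

\begin{prop}\label{basic}
Let $G$ be a planar graph on $n$ vertices and let $x\neq y$ be vertices of $G$.
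\begin{enumerate}[label=(\roman*)]
\item No vertex outside $\{x,y\}$ has three neighbors in $N(x)\cap N(y)$.
\item For $B\subseteq V(G)$, any family of disjoint connected sets in $G-B$, each with at least three neighbors in $B$, has at most $2|B|$ members.
\item For $1\leq\ell\leq k$, there are $O(n^{\lfloor\ell/2\rfloor})$ paths of length $\ell$ from $x$ to $y$. Also, $\numb(G,C_k)=O(n^m)$.
\end{enumerate}
\end{prop}
\begin{proof}
A failure of (i) gives a $K_{3,3}$.
For (ii), contracting $j$ such sets gives a bipartite planar graph, so $3j\leq2(j+|B|)$.
For (iii), the inner vertices of the path are covered by $\lfloor\ell/2\rfloor$ of its edges.
The bound on cycles is from~\cite{HS}.
\end{proof}

For paths of length three we need the sharp constant.
A bound of this kind for adjacent endpoints is also used in~\cite{pentagons}.

\begin{prop}\label{threepaths}
Let $x\neq y$ be vertices of a planar graph and let $W$ be a nonempty set of other vertices.
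The number $b$ of paths $xuvy$ with $u,v\in W$ is at most $2|W|$.
If $xy$ is an edge, then $b\leq 2|W|-2$.
\end{prop}
\begin{proof}
We may assume that $W\subseteq N(x)\cup N(y)$.
Set $T=W\cap N(x)\cap N(y)$.
Only an edge inside $T$ can be the middle edge of two of the paths, so $b\leq e(W)+e(T)$.
Counting edges on $W\cup\{x,y\}$ gives $e(W)+|W|+|T|\leq3|W|$, and Proposition~\ref{basic}(i) gives $e(T)\leq|T|$.
Hence $b\leq2|W|$.

Suppose that $xy$ is an edge.
The first of these two estimates then improves by one.
If $T\neq\varnothing$, so does the second, since a cycle in $T$ would give a $K_5$-minor.
If $T=\varnothing$, then the middle edges, the edges from $\{x,y\}$ to $W$ and the edge $xy$ form a bipartite graph.
Thus $b+|W|+1\leq2|W|$, which suffices.
\end{proof}

Finally, we recall the weighted problem of~\cite{CM1,HMW}.
Given nonnegative weights $\mu$ on the edges of a clique, let $\mu(H')$ be the product of the weights of the edges of a subgraph $H'$.
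Let $\beta(\mu;H)$ be the sum of $\mu(H')$ over all copies $H'$ of $H$.
If the weights sum to $1$, then $\mu$ is an \emph{edge probability measure}.
Our proof relies on the following two inequalities.

\begin{theorem}\label{weighted}
Let $m\geq3$ and let $\mu$ be an edge probability measure on a finite clique.
\begin{enumerate}[label=(\roman*)]
\item \textup{(Lv et al.~\cite[Theorem 2]{Lv})} $\beta(\mu;C_m)\leq m^{-m}$, with equality only if $\mu$ is uniform on the edges of an $m$-cycle.
\item \textup{(Liu and Wu~\cite[Theorem 1.3]{LW})} $2m\,\beta(\mu;C_m)+2\beta(\mu;P_{m+1})\leq2m^{1-m}$.
\end{enumerate}
\end{theorem}

We need a stable form of (i).
The rescaling in its proof is a variant of the vertex-deletion argument in~\cite[Section 4]{HMW}.

\begin{prop}\label{compact}
Let $\mu_1,\mu_2,\dots$ be edge probability measures on finite cliques with $\beta(\mu_j;C_m)\to m^{-m}$.
Then, for large $j$, there is an $m$-cycle all of whose edges have $\mu_j$-mass $1/m+o(1)$.
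\end{prop}
\begin{proof}
It suffices to show that every subsequence has a further subsequence with this property.
Label the vertices of each clique $1,2,\dots$ in nonincreasing order of weighted degree.
Pass to a subsequence converging pointwise to a weighting $\mu$ of $\binom{\mathbb N}2$, whose total mass is at most $1$.
An $m$-cycle with a vertex beyond $J$ has an edge of $\mu_j$-mass at most $2/J$ and is determined by its other edges.
Such cycles therefore contribute at most $2/J$ to $\beta(\mu_j;C_m)$, and it follows that $\beta(\mu;C_m)=m^{-m}$.

By truncation and scaling, Theorem~\ref{weighted}(i) gives $\beta(\nu;C_m)\leq(M/m)^m$ for every weighting $\nu$ of $\binom{\mathbb N}2$ of total mass $M$.
Hence $\mu$ has mass $1$.
Let $x$ have weighted degree $s>0$ under $\mu$, and let $\theta$ be the proportion of $\beta(\mu;C_m)$ due to cycles through $x$.
Multiplying the weights at $x$ by $\lambda$ shows that
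\[
1-\theta+\theta\lambda^2\leq(1-s+\lambda s)^m\qquad\text{for all }\lambda\geq0.
\]
Equality holds at $\lambda=1$, so the derivatives agree there and $2\theta=ms$.
Taking $\lambda=0$ now gives $1-ms/2\leq(1-s)^m\leq1-ms+\binom m2s^2$, whence $s\geq1/(m-1)$.
Thus $\mu$ has finite support, and the equality case of Theorem~\ref{weighted}(i) applies.
\end{proof}

\section{Proof of Lemma~\ref{reduction}: The exact reduction lemma}\label{sec:reduction}

We state three lemmas, deduce Lemma~\ref{reduction} from them, and then prove them in turn.
The first one locates the hubs.

\begin{defn}
Distinct vertices $x_1,\dots,x_m$ of an $n$-vertex planar graph form a \emph{system of hubs} if $|N(x_i)\cap N(x_{i+1})|\geq\tau-o(n)$ for all $i$.
\end{defn}

\begin{lemma}[Stability]\label{stability}
If $G$ is an $n$-vertex planar graph with $\numb(G,C_k)\geq(\kappa-o(1))\tau^m$, then $G$ has a system of hubs.
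\end{lemma}

Given a system of hubs $X=\{x_1,\dots,x_m\}$, set $T_i=(N(x_i)\cap N(x_{i+1}))\setminus X$ and $a_i=|T_i|$.
Borrowing a term from~\cite{HMW}, we call the sets $T_i$ \emph{tumors}, although ours may overlap.
Let $b_i$ be the number of paths $x_iuvx_{i+1}$ with $u,v\notin X$.
Set $a=\sum_ia_i$ and $b=\sum_ib_i$, and let $\xi$ be one more than the number of vertices outside $X\cup\bigcup_iT_i$.

The second lemma counts cycles with an error that is small relative to $\xi n^{m-1}$.
To state it, set $\omega=2(m-1)^{1+\eps}$, and let $\zeta=12$ if $k=6$, $\zeta=18$ if $k=7$, and $\zeta=0$ otherwise.

\begin{lemma}[Counting]\label{counting}
Let $G$ be a triangulation with a system of hubs.
Then $a_i=\tau+o(n)$ for all $i$, and $\xi=n-a+O(1)=o(n)$.
Moreover:
\begin{enumerate}[label=(\roman*)]
\item If $G$ is extremal, then $x_1\cdots x_m$ is a cycle of $G$.
\item If $x_1\cdots x_m$ is a cycle of $G$, then
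\[
\numb(G,C_k)=\kappa\prod_ia_i+\bigl(m\omega+\zeta+\eps(b-2a)+o(\xi)\bigr)\tau^{m-1}.
\]
\end{enumerate}
\end{lemma}

The third lemma bounds the contribution of one side of this cycle to $a$ and $b$.

\begin{lemma}[Disc lemma]\label{disc}
Let $x_1\cdots x_m$ be a cycle in a plane graph, and let $U$ be the set of vertices strictly on one side of it.
Let $a_U$ and $b_U$ be the numbers of paths $x_iux_{i+1}$ and $x_iuvx_{i+1}$, respectively, with $u,v\in U$ and $i$ arbitrary.
Set $\delta_U=|U|+m-1-a_U$.
Then
\[
\delta_U\geq0\qquad\text{and}\qquad b_U\leq2a_U+(2m-1)\delta_U.
\]
If $\delta_U=0$, then some vertex of $U$ is adjacent to every $x_i$, and every vertex of $U$ is adjacent to two consecutive vertices of the cycle.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{reduction}]
Let $D$ be an $n$-vertex stacked bipyramid with nonempty stalks whose sector sizes differ by at most one.
In $D$ we have $\xi=1$ and $a_i=t_i+2$.
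Also $b_i=2t_i+4=2a_i$, since each of the $t_i$ edges inside $T_i$ gives two paths and each pole gives two more through the neighboring sectors.
By Lemma~\ref{counting}(ii),
\begin{equation}\label{eq:lower}
\numb(D,C_k)=\kappa\Bigl(\frac{n+m-2}m\Bigr)^m+\bigl(m\omega+\zeta+o(1)\bigr)\tau^{m-1}.
\end{equation}

Now let $G$ be an extremal triangulation.
By \eqref{eq:lower} and Lemmas~\ref{stability} and~\ref{counting}(i), it has a system of hubs forming a cycle.
Set $\delta=n+m-2-a$, which is the sum of $\delta_U$ over the two sides of the cycle.
Lemma~\ref{disc} gives $\delta\geq0$ and $\eps(b-2a)\leq(\kappa-1)\delta$.
Since $\delta=\xi+O(1)=o(n)$, the AM--GM inequality gives
\[
\prod_ia_i\leq\Bigl(\frac{n+m-2-\delta}m\Bigr)^m=\Bigl(\frac{n+m-2}m\Bigr)^m-(1+o(1))\,\delta\tau^{m-1}.
\]
Comparing Lemma~\ref{counting}(ii) with \eqref{eq:lower}, we find
\[
0\leq\numb(G,C_k)-\numb(D,C_k)\leq\bigl(-\delta+o(\delta+1)\bigr)\tau^{m-1}.
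\]
As $\delta$ is a nonnegative integer, $\delta=0$.

By Lemma~\ref{disc}, each side contains a vertex $c$ adjacent to all hubs, and every vertex inside a triangle $cx_ix_{i+1}$ is adjacent to $x_i$ and $x_{i+1}$.
These vertices and $c$ are the apexes of nested triangles on the edge $x_ix_{i+1}$.
The quadrilateral between two successive triangles contains no vertex, so their apexes are adjacent because $G$ is a triangulation.
Hence $G$ is a stacked bipyramid, with $t_i=a_i-2=\tau+o(n)$.
\end{proof}

\subsection{Proof of Lemma~\ref{stability}: Finding the hubs}

As in~\cite{CM1,HMW}, we put an edge probability measure on the vertices of large degree.
We do so without modifying $G$, so that information about the measure passes back to $G$.

We have $\sum_{j\geq0}2^j|\{v:\deg v\geq2^j\}|\leq2\sum_v\deg v\leq12n$.
Hence there is a power of two $d\leq\sqrt n$ for which $\doms=\{v:\deg v\geq d\}$ satisfies $d|\doms|=O(n/\log n)$.
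Take a maximal family of disjoint connected sets in $G-\doms$, each having at most three vertices and at least three neighbors in $\doms$.
Let $Y$ be its union and set $\subs=V(G)\setminus(\doms\cup Y)$.
By Proposition~\ref{basic}(ii), $|Y|\leq6|\doms|$.
Therefore the set $Z$ consisting of $\doms$, $Y$ and all neighbors of $Y$ has size $o(n)$.

Since $G$ is $5$-degenerate, it has an acyclic orientation with all out-degrees at most $5$.
Each $k$-cycle inherits an orientation, in which it has equally many sources and sinks, at most $m$ of each.
Every vertex of the cycle is reached from one of its sources by a directed path of length less than $k$.
Thus any set of vertices is the set of sources of only $O(1)$ cycles.
Consequently, only $o(n^m)$ cycles have fewer than $m$ sources or have a source in $Z$.
We discard these.

The sinks cut each remaining cycle into $m$ paths with one source each.
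These paths have length two, except for one of length three if $k$ is odd.
Suppose that some sink $x$ is not in $\doms$.
It is an end of one of the paths of length two, say with source $u$.
The other $m-1$ sources determine $x$ up to $O(1)$ choices, after which there are fewer than $d$ choices for $u$.
So we may discard these $O(dn^{m-1})$ cycles as well.
In every cycle that is left, the sources lie in $\subs$ and the sinks lie in $\doms$.
If $k$ is odd, the one further vertex is adjacent to a source, so it lies in $\doms\cup\subs$.

For $xy\in\binom\doms2$, let $W_{xy}$ be the union of the interiors of those $x$--$y$ paths of length two or three whose interior lies in $\subs$.
These sets are pairwise disjoint.
Otherwise, two intersecting interiors would form a connected subset of $\subs$ with at most three vertices and at least three neighbors in $\doms$, contrary to the choice of $Y$.
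Hence there is an edge probability measure $\mu$ on $\binom\doms2$ with $|W_{xy}|\leq\mu(xy)n$ for all $xy$.
Set $\nu(xy)=|N(x)\cap N(y)\cap\subs|/n$, so that $\nu\leq\mu$.
Using Proposition~\ref{threepaths} for the paths of length three, we obtain
\begin{equation}\label{eq:measure}
\frac{\numb(G,C_k)}{n^m}\leq o(1)+
\begin{cases}
\displaystyle\sum_C\nu(C)&\text{if }\eps=0,\\[14pt]
\displaystyle\sum_C\sum_{e\in E(C)}2\mu(e)\,\nu(C-e)+\beta(\mu;P_{m+1})&\text{if }\eps=1,
\end{cases}
\end{equation}
where $C$ runs over the $m$-cycles of the clique on $\doms$.
The last term accounts for the cycles whose further vertex is in $\doms$.

If $\eps=1$, the hypothesis and \eqref{eq:measure} give $2m\,\beta(\mu;C_m)+\beta(\mu;P_{m+1})\geq2m^{1-m}-o(1)$.
Theorem~\ref{weighted}(ii) then forces $\beta(\mu;P_{m+1})=o(1)$.
For either parity it follows that $\beta(\mu;C_m)\to m^{-m}$.
By Proposition~\ref{compact}, some cycle $C^*=x_1\cdots x_m$ has $\mu(e)=1/m+o(1)$ on every edge.
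The cycles other than $C^*$ then contribute $o(1)$ to $\beta(\mu;C_m)$, and hence to \eqref{eq:measure}.
Since $\nu\leq\mu$ and the left side of \eqref{eq:measure} is at least $\kappa m^{-m}-o(1)$, we must have $\nu(e)=1/m+o(1)$ on every edge of $C^*$.
Thus $x_1,\dots,x_m$ form a system of hubs.\hfill\qedsymbol

\subsection{Proof of Lemma~\ref{counting}: Counting cycles through the hubs}\label{sec:counting}

A vertex in two tumors is adjacent to at least three hubs, so there are at most $2m$ such vertices by Proposition~\ref{basic}(ii).
Hence $a=n-\xi+O(1)$.
As $a_i\geq\tau-o(n)$ for all $i$, we get $\xi=o(n)$ and $a_i=\tau+o(n)$.

The edges between $\{x_i,x_{i+1}\}$ and $T_i$ divide the sphere into $a_i$ quadrilateral \emph{cells}.
The other hubs, together with $\bigcup_{j\neq i}T_j\setminus T_i$, induce a connected graph and so lie in one cell.
Thus at most $\xi$ cells contain a vertex.
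Every other cell contains a diagonal, and at most one of these diagonals is $x_ix_{i+1}$.

Let $R_i$ be the set of $v\in T_i$ with $N(v)\subseteq T_i\cup\{x_i,x_{i+1}\}$.
The sets $R_i$ are disjoint, and there are no edges between them.
A vertex of $T_i$ lying between two vertex-free cells belongs to $R_i$.
So the set $I$ of vertices outside $X\cup\bigcup_iR_i$ has size $O(\xi)$.
Let $I^+$ be the set of vertices within distance $k$ of $I$ in $G-X$.
By Proposition~\ref{basic}(i), each vertex of $G-X$ has at most $2m$ neighbors in $\bigcup_iR_i$, so $|I^+|=O(\xi)$ as well.

A \emph{segment} is a path between two distinct hubs with no hub in its interior.
It is \emph{free} if its interior is nonempty and lies in some $R_i$, in which case it joins $x_i$ to $x_{i+1}$.
By our description of the cells, the number of free segments of length $\ell$ through $R_i$ is
\begin{equation}\label{eq:free}
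a_i-O(\xi)\quad\text{if }\ell=2,\qquad\qquad 2a_i-O(\xi)\quad\text{if }3\leq\ell\leq k.
\end{equation}
Every non-free segment of length $\ell\leq k$ lies in $G[X\cup I^+]$, so there are $O(\xi^{\lfloor\ell/2\rfloor})$ of them by Proposition~\ref{basic}(iii).
In particular, $b_i=2a_i+O(\xi)$.
Furthermore, the number of hub-to-hub paths of length $\ell\leq k$ with exactly $f$ free segments is
\begin{equation}\label{eq:segments}
O\bigl(n^f\xi^{\lfloor\ell/2\rfloor-f}\bigr).
\end{equation}
The same bound holds for cycles of length $\ell$ through at least two hubs.

We also count the $x_i$--$x_{i+1}$ paths of length $k-1$ that consist of one free segment through each $R_j$ with $j\neq i$.
The lengths of these $m-1$ segments exceed two by a total of $1+\eps$.
Since $2(m-1)+4\binom{m-1}2=2(m-1)^2$, it follows from \eqref{eq:free} that the number of these paths is
\begin{equation}\label{eq:omega}
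(\omega+o(1))\tau^{m-1}.
\end{equation}

\noindent\textbf{Part (i).}
Suppose that $x_ix_{i+1}\notin E(G)$.
Choose a vertex-free cell whose diagonal $uv$ has $u,v\in R_i\setminus I^+$, and replace $uv$ by $x_ix_{i+1}$.
The graph stays planar, and by \eqref{eq:omega} it gains at least $(\omega+o(1))\tau^{m-1}$ cycles of length $k$.

Only $O(1)$ of the $k$-cycles through $uv$ contain at most one hub.
Each of the others consists of a free segment through $uv$, for which there are $O(1)$ choices, and an $x_i$--$x_{i+1}$ path of length at most $k-3$.
If $\eps=0$, there are $O(n^{m-2})$ such cycles.
If $\eps=1$, then by \eqref{eq:segments} all but $o(n^{m-1})$ of them consist of $x_iuvx_{i+1}$ or $x_ivux_{i+1}$ and $m-1$ free segments of length two.
In either case at most $(2+o(1))\tau^{m-1}$ cycles are lost.
As $\omega\geq4$, the graph $G$ is not extremal.
\medskip

\noindent\textbf{Part (ii).}
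A $k$-cycle with at most one hub lies in $G[X\cup I^+]$ or in some $G[X\cup R_i]$, so there are $O(\xi^m+n)$ of these.
Together with \eqref{eq:segments}, this shows that the number of $k$-cycles with at most $m-2$ free segments is $O(\xi^2n^{m-2})=o(\xi\tau^{m-1})$.

Consider a $k$-cycle with at least $m-1$ free segments.
If two of them pass through the same $R_i$, then they make up the whole cycle and $m=3$.
By \eqref{eq:free}, each $R_i$ gives $(4+o(1))\tau^2$ such cycles when $k=6$ and $(6+o(1))\tau^2$ when $k=7$.
This accounts for the term $\zeta$.

Otherwise, the cycle consists of one $x_i$--$x_{i+1}$ segment for each $i$, at most one of which is not free.
By \eqref{eq:omega}, $(m\omega+o(1))\tau^{m-1}$ of these cycles have a segment of length one.
In the rest, all segments have length two, except for one of length three if $\eps=1$.
The number of $m$-tuples of segments with these ends and lengths is $\prod_ia_i$ if $\eps=0$, and
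\[
\sum_ib_i\prod_{j\neq i}a_j=2m\prod_ia_i+\sum_i(b_i-2a_i)\prod_{j\neq i}a_j=2m\prod_ia_i+\bigl(b-2a+o(\xi)\bigr)\tau^{m-1}
\]
if $\eps=1$.
A tuple fails to be one of our cycles only if it has two non-free segments, or if a non-free segment shares an inner vertex with a free one.
There are $O(\xi^2n^{m-2})$ such tuples.
Adding the contributions proves (ii).\hfill\qedsymbol

\subsection{Proof of Lemma~\ref{disc}: One side of the hub cycle}

Delete all chords of the cycle and all vertices on the other side, so that the graph is drawn in a disc bounded by the cycle.
We continue to call the $x_i$ hubs.
In this proof $T_i,a_i,b_i$ refer only to vertices of $U$, and we drop the subscript $U$.
\medskip

\noindent\textbf{Case: some $c\in U$ is adjacent to every hub.}

Let $U_i$ be the set of vertices inside the triangle $cx_ix_{i+1}$.
The vertex $c$ lies in all $m$ tumors, while a vertex of $U_i$ can lie only in $T_i$.
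Hence $\delta$ is the number of vertices of $U$ in no tumor.
This proves that $\delta\geq0$, as well as the assertion about $\delta=0$.

Each path counted by $b$ has its interior in some $U_i\cup\{c\}$.
By Proposition~\ref{threepaths}, at most $2|U_i|$ of the paths with interior in $U_i\cup\{c\}$ join $x_i$ to $x_{i+1}$.
The others have the form $x_ivcx_{i-1}$ or $x_{i+1}vcx_{i+2}$ with $v\in U_i$.
At most one $v\in U_i$ is adjacent to all three corners of the triangle, and it lies on two such paths.
Any other $v$ that occurs is in no tumor and lies on one such path.
Therefore
\[
b\leq2(|U|-1)+2m+\delta=2a+3\delta\leq 2a+(2m-1)\delta.
\]

\noindent\textbf{Case: no vertex of $U$ is adjacent to every hub.}

Let $h(v)$ be the number of hubs adjacent to $v$, and set $U'=\{v\in U:h(v)\geq2\}$.
Let $\sigma_i$ be the number of vertices of $U$ whose only neighboring hub is $x_i$, and set $\sigma=\sum_i\sigma_i$.
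Add a vertex outside the disc adjacent to all hubs.
The bipartite edge bound gives $m+\sum_{v\in U'}h(v)\leq2(|U'|+m+1)-4$.
In the present case each $v\in U'$ lies in at most $h(v)-1$ tumors, so $a\leq|U'|+m-2$.
Hence
\begin{equation}\label{eq:defect}
\delta\geq1+|U\setminus U'|\geq1+\sigma.
\end{equation}
In particular, $\delta>0$.

Fix $i$, and let $W$ consist of $T_i$ and the inner vertices of the paths counted by $b_i$.
Each vertex of $W\setminus T_i$ is adjacent to exactly one of $x_i,x_{i+1}$.
Call it \emph{exceptional} if it is also adjacent to a hub other than these two.

We claim that $x_i$ has at most one exceptional neighbor.
Suppose that $v,v'$ are two of them, with the edge $x_iv$ lying between $x_ix_{i+1}$ and $x_iv'$ inside the disc.
Let $x_j$ be another hub adjacent to $v$.
The path $x_ivx_j$ separates $v'$ from $x_{i+1}$ in the disc.
Since $v'\in W\setminus T_i$, there is a path $x_iv'ux_{i+1}$ with $u\in U$, and the separation forces $u=v$.
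But $v$ is not adjacent to $x_{i+1}$, a contradiction.
By symmetry, $x_{i+1}$ also has at most one exceptional neighbor.

Thus $|W|\leq a_i+2+\sigma_i+\sigma_{i+1}$, and Proposition~\ref{threepaths} gives $b_i\leq2(a_i+1+\sigma_i+\sigma_{i+1})$, which also holds if $W$ is empty.
If $\delta\geq2$, then summing over $i$ and using \eqref{eq:defect} and $m\geq3$ yields
\[
b-2a\leq2m+4\sigma\leq2m+4(\delta-1)\leq(2m-1)\delta.
\]

If $\delta=1$, then $\sigma=0$, so $W$ consists of $T_i$ and at most two exceptional vertices.
The triangles $x_iux_{i+1}$ with $u\in T_i$ are nested.
An exceptional vertex lies outside all of them, so it has at most one neighbor in $T_i$.
At most one of the paths uses both exceptional vertices.
Hence $b_i\leq(2a_i-2)+2+1$ if $a_i\geq1$, and $b_i\leq1$ if $a_i=0$.
Summing gives $b-2a\leq m\leq(2m-1)\delta$.\hfill\qedsymbol

\section{Proof of Theorem~\ref{optimum}}\label{sec:optimum}

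Throughout this section, $D=\Dpq$ has $t_i=\tau+o(n)$ for all $i$.
In the language of Section~\ref{sec:counting}, $\xi=1$ and $R_i$ is sector $i$.
We first express $\numb(D,C_k)$ as a finite sum, then optimize the lengths of the stalks, and finally optimize the sizes of the sectors.

\subsection{Frames}\label{sec:frames}

Deleting the hubs and poles from a $k$-cycle $C$ of $D$ leaves a collection of subpaths of stalks, which we call \emph{pieces}.
A piece is \emph{anchored} if $C$ joins it to a pole, and \emph{floating} otherwise.
An anchored piece is an initial part of its stalk with at most $k-2$ vertices, and $C$ joins its last vertex to a hub.

If a sector $i$ contains two floating pieces, then $C$ consists of these pieces and $x_i,x_{i+1}$.
We then call $C$ \emph{doubled}.
If $C$ is not doubled, its \emph{frame} consists of the subgraph obtained by deleting the floating pieces, together with the following data for each floating piece: its sector, its order, and the hub or hubs to which it is joined.
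There are $O(1)$ possible frames.

Consider a frame whose anchored pieces in sector $i$ have $\alpha_i$ vertices on the side of $c$ and $\alpha_i'$ on the side of $c'$, where zero means that there is no such piece.
The frame does not occur in $D$ unless $\alpha_i\leq p_i$ and $\alpha_i'\leq q_i$ for all $i$.
If these inequalities hold, then the number of cycles with this frame is a product over its floating pieces.
A floating piece of order $\ell$ in sector $i$ contributes its number of positions,
\begin{equation}\label{eq:positions}
(p_i-\alpha_i-\ell+1)_++(q_i-\alpha_i'-\ell+1)_+,
\end{equation}
and, if it is joined to two different hubs, a factor $\min\{\ell,2\}$ for its direction.
Since $\alpha_i+\ell$ and $\alpha_i'+\ell$ are at most $k-1$, the expression \eqref{eq:positions} equals $t_i-\alpha_i-\alpha_i'-2\ell+2$ whenever $p_i,q_i\geq k-2$.

The number of doubled cycles in sector $i$ is
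\begin{equation}\label{eq:doubled}
\frac12\sum_{\substack{\ell,\ell'\geq1\\ \ell+\ell'=k-2}}\min\{\ell,2\}\min\{\ell',2\}\,J_i(\ell,\ell'),
\end{equation}
where $J_i(\ell,\ell')$ counts ordered pairs of disjoint paths of orders $\ell,\ell'$ in the sector.
A stalk of order $p\geq k-4$ contains $(p-k+4)(p-k+3)$ such pairs.
Adding the pairs that use both stalks gives
\begin{equation}\label{eq:J}
J_i(\ell,\ell')=t_i^2-(3k-11)t_i+2(k-3)(k-4)+2(\ell-1)(\ell'-1)\qquad\text{if }p_i,q_i\geq k-4.
\end{equation}

Summing over frames and adding the doubled cycles, we obtain a polynomial $F$, depending only on $k$, such that
\begin{equation}\label{eq:F}
\numb(D,C_k)=F(t_1,\dots,t_m)
\end{equation}
whenever every stalk has at least $k-2$ vertices.
This polynomial is invariant under cyclic shifts of the variables, and it is multilinear apart from a constant multiple of $\sum_it_i^2$.
By \eqref{eq:lower}, the coefficient of $t_1\cdots t_m$ is $\kappa$.

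\subsection{The lengths of the stalks}

\begin{lemma}\label{stalks}
Suppose that $p=p_1\leq k-3$, and obtain $D'$ from $D$ by replacing $(p_1,q_1)$ with $(k,t_1-k)$.
\begin{enumerate}[label=(\roman*)]
\item If $p\leq k-5$, then $\numb(D',C_k)>\numb(D,C_k)$.
\item If $p=k-4$ and $p_2,p_m\geq1$, then $\numb(D',C_k)=\numb(D,C_k)+2$.
\item If $p=k-3$, then $\numb(D',C_k)=\numb(D,C_k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $L=k-3-p$ and $f=\lfloor L/2\rfloor$.
Let the \emph{gain} be the number of $k$-cycles of $D'$ whose frame has $\alpha_1>p$.
Let the \emph{loss} be $\numb(D,C_k)$ minus the number of the other $k$-cycles of $D'$.
Thus $\numb(D',C_k)-\numb(D,C_k)$ is the gain minus the loss.

A frame with $\alpha_1\leq p$ contributes to the loss only if it has a floating piece in sector $1$, say of order $\ell$.
By \eqref{eq:positions}, this piece has exactly
\begin{equation}\label{eq:surplus}
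(\alpha_1+\ell-1-p)_+
\end{equation}
more positions in $D$ than in $D'$.
Suppose that \eqref{eq:surplus} is positive, that $\alpha_1\geq1$, and that the frame has $g$ other floating pieces.
Its cycles pass through $c$, so the $g+1$ floating pieces do not close up into a cycle and are joined to at least $g+2$ hubs.
Counting vertices gives $k\geq1+(p+2)+g+(g+2)$, that is, $2g\leq L-2$.
Hence frames with $\alpha_1\geq1$ contribute $O(n^{f-1})$ to the loss, and contribute nothing if $L\leq1$.
\medskip

\noindent\textbf{Case (i).}
Here $1\leq f\leq m-1$.
Let $j\in\{L-1,L\}$ and $h\in\mathbb Z_m\setminus\{0\}$.
By \eqref{eq:segments}, all but $O(n^{f-1})$ of the $x_i$--$x_{i+h}$ paths of length $j$ in $D'$ consist of $f$ free segments and at most one edge of the hub cycle.
By \eqref{eq:free}, the number of these paths is therefore $(\pi_j(h)+o(1))\tau^f$, where $\pi_j(h)=\pi_j(-h)\geq0$ does not depend on $i$.
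The estimate is unchanged if the paths must avoid a given bounded set of non-hubs.
Note that $\pi_L(f)>0$.

A floating piece of order $\ell$ joined to $x_1$ and $x_2$ is completed to a $k$-cycle by an $x_1$--$x_2$ path of length $k-1-\ell$.
By \eqref{eq:surplus}, among frames with $\alpha_1=0$ each completing path accounts for a loss of $2(\ell-1-p)_+$.
The same accounting applies to doubled cycles, whose completing path is a free segment of sector $1$, with a total error of $O(1)$.
This follows from \eqref{eq:doubled}, because in both graphs $J_1(\ell,\ell')$ is the product of the two numbers of positions minus $(k-3)t_1+O(1)$ intersecting pairs.
Cycles with a single hub contribute $O(1)$, and the terms with $\ell\geq p+4$ contribute $O(n^{f-1})$.
So the loss is at most
\[
\bigl(2\pi_L(1)+4\pi_{L-1}(1)+o(1)\bigr)\tau^f.
\]

For the gain, choose $\alpha\in\{p+1,p+2\}$ and $x\in\{x_1,x_2\}$.
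Follow the path $c\,u_{1,1}\cdots u_{1,\alpha}\,x$, continue along a path of length $k-2-\alpha\in\{L,L-1\}$ to any other hub, and return to $c$.
This shows that the gain is at least
\[
\Bigl(2\sum_{h\neq0}\bigl(\pi_L(h)+\pi_{L-1}(h)\bigr)-o(1)\Bigr)\tau^f.
\]
As $1\neq-1$ in $\mathbb Z_m$, the gain exceeds the loss by at least $\bigl(2\sum_{h\neq0,1}\pi_L(h)-o(1)\bigr)\tau^f$.
This is positive, since at least one of $f,-f$ differs from $1$ in $\mathbb Z_m$.
\medskip

\noindent\textbf{Case (ii).}
By \eqref{eq:J}, doubled cycles cause no loss.
A floating piece of order $k-2$ has one extra position and two directions, and its cycle is closed by the edge $x_1x_2$.
A floating piece of order $k-1$ has two extra positions and two choices of hub.
So the loss is $6$.

There are two cycles with $\alpha_1=k-2$.
The cycles with $\alpha_1=k-3$ are $c\,u_{1,1}\cdots u_{1,k-3}\,x\,v$, where either $x=x_1$ and $v\in\{x_2,x_m,u_{m,1}\}$, or $x=x_2$ and $v\in\{x_1,x_3,u_{2,1}\}$.
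So the gain is $8$.
\medskip

\noindent\textbf{Case (iii).}
The loss now comes only from floating pieces of order $k-1$, and it equals $2$.
The gain comes only from $\alpha_1=k-2$, and it also equals $2$.
\end{proof}

By symmetry, the lemma applies to every stalk.
If $D$ is extremal, then (i) shows that every stalk has at least $k-4$ vertices, and (ii) then shows that every stalk has at least $k-3$.
By (iii), the identity \eqref{eq:F} holds whenever all stalks have at least $k-3$ vertices.
This proves the last sentence of Theorem~\ref{optimum}, and it remains to maximize $F$.

\subsection{The sizes of the sectors}

Let $e_j$ be the $j$th elementary symmetric polynomial in $t_1,\dots,t_m$.
The placement of the larger sectors is decided by the highest part of $F$ that is not symmetric.

\begin{lemma}\label{shape}
If $m\geq4$, then
\[
F=F_0+\gamma\sum_{i=1}^m\ \prod_{j\notin\{i,i+1\}}t_j+Q,
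\]
where $F_0$ is a symmetric polynomial, $\gamma>0$, and $Q$ is a cyclically invariant polynomial of degree at most $m-3$.
\end{lemma}
\begin{proof}
By cyclic invariance, the multilinear terms of degrees $m$ and $m-1$ are symmetric.
It therefore suffices to show that the coefficient of $\prod_{l\notin\{i,j\}}t_l$ takes a single value on nonconsecutive pairs $\{i,j\}$ and is larger by some $\gamma>0$ on consecutive pairs.
Only frames with a floating piece in every sector other than $i,j$ contribute to this coefficient.

Call sector $l$ \emph{crossed} if the frame has a floating piece in it or contains the edge $x_lx_{l+1}$.
A \emph{link} is the part of a cycle from a pole to the next hub.
When all stalks are long, a given pole and hub are joined by one link of length one and by two links of each relevant greater length.
Likewise, the factor of a floating piece has leading coefficient $1$ for order one and $2$ for each greater order.
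So the total weight of the ways to distribute $s$ extra vertices among $g$ links and floating pieces is
\[
\lambda_s(g)=[z^s]\Bigl(\frac{1+z}{1-z}\Bigr)^g,
\]
provided that no two links compete for one stalk.
For $s=0,1,2,3$, this equals $1$, $2g$, $2g^2$ and $(4g^3+2g)/3$.
There are four kinds of contributing frames.

\begin{itemize}
\item \emph{No pole.}
All sectors are crossed and there are no anchored pieces.
The sum over all such frames is a symmetric polynomial.

\item \emph{One pole, and exactly one of $i,j$ is crossed.}
Say $i$ is not crossed, so the links end at $x_i$ and $x_{i+1}$.
Keeping the links and permuting the data of the crossed sectors matches up the frames for different $j$.
The contribution of a frame depends on the location of $j$ only when sector $j$ has both a floating piece and an anchored piece.
With $m-1$ floating pieces, the cycle already has $2m$ vertices outside its anchored pieces.
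So this happens only if $\eps=1$, $j=i\pm1$, and every piece is a single vertex.
In that case the factor $t_j$ becomes $t_j-1$.
There are two choices of pole and two choices of uncrossed sector, so consecutive pairs receive $4\eps$ less than the others.

\item \emph{One pole, and neither $i$ nor $j$ is crossed.}
The crossed sectors form a single arc, so $i$ and $j$ are consecutive.
The two links end at hubs at distance two on the hub cycle, and as $m\geq4$ they cannot compete for a stalk.
There are $m-2$ floating pieces and two links, and the shortest cycle of this kind has length $2m-2$.
So consecutive pairs receive $2\lambda_{2+\eps}(m)$ and the others receive nothing.

\item \emph{Both poles.}
Deleting the poles and anchored pieces leaves two paths, so neither $i$ nor $j$ is crossed.
There are $m-2$ floating pieces and four links, and the shortest cycle of this kind has length $2m$.
Hence at most one link enters a stalk.
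If $i,j$ are not consecutive, the ends of the two paths can be assigned to the poles in four ways.
If they are consecutive, one path is a single hub and there are two ways.
So consecutive pairs receive $2\lambda_\eps(m+2)$ less than the others.
\end{itemize}
Altogether $\gamma=2\lambda_{2+\eps}(m)-2\lambda_\eps(m+2)-4\eps$.
This is $4m^2-2$ if $\eps=0$ and $8(m^3-m)/3-12$ if $\eps=1$, so it is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{optimum}]
Let $D$ be extremal.
We have seen that its stalks have at least $k-3$ vertices and that \eqref{eq:F} holds.

Let $t_i$ be largest and $t_j$ smallest, and suppose that $g=t_i-t_j\geq2$.
Decrease $t_i$ by one and increase $t_j$ by one.
Then $\kappa e_m$ increases by $(\kappa+o(1))(g-1)\tau^{m-2}$.
The polynomial $H=F-\kappa e_m$ is cyclically invariant and has degree at most $m-1$.
Hence $\partial_jH-\partial_iH$ has degree at most $m-2$ and vanishes when all variables are equal.
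It follows that $H$ changes by only $O(gn^{m-3})$.
So $F$ increases, a contradiction.

Thus $r$ of the sectors have size $t+1$ and the rest have size $t$.
If $m=3$ or $r=0$, we are done.
Otherwise, let $s$ be the number of indices $i$ with $t_i\neq t_{i+1}$.
Then
\[
\sum_i\prod_{j\notin\{i,i+1\}}t_j=e_m\sum_i\frac1{t_it_{i+1}}=e_m\sum_i\frac1{t_i^2}-\frac{s\,e_m}{2t^2(t+1)^2}.
\]
By Taylor expansion and cyclic invariance, the polynomial $Q$ of Lemma~\ref{shape} satisfies
\[
Q(t_1,\dots,t_m)=Q(t,\dots,t)+r\,\partial_1Q(t,\dots,t)+O(t^{m-5}).
\]
Consequently $F=K-\frac12\gamma s\,t^{m-4}+O(t^{m-5})$, where $K$ does not depend on which sectors are the larger ones.
So $s$ must take its smallest possible value, $2$, and the larger sectors are consecutive.
\end{proof}

\subsection{Proof of Corollary~\ref{values}: Evaluating the maximum}

By Theorem~\ref{main} and \eqref{eq:F}, for large $n$ we have $\numb_\plan(n,C_k)=F(t+1,\dots,t+1,t,\dots,t)$, where $t+1$ appears $r$ times.
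For fixed $r$, this is a polynomial in $n$.
By \eqref{eq:lower}, its first two terms are
\[
\kappa\tau^m+\bigl(\kappa(m-2)+m\omega+\zeta\bigr)\tau^{m-1},
\]
which gives the stated expansions for $m\geq4$.

For $m=3$, we sum over frames using a variable $z$ that marks length.
Set $y=z/(1-z)$ and $\lambda=1+2y$.
A link between a given pole and hub has generating function $z\lambda$.
Two links from one pole to two given hubs have generating function $z^2\Lambda$, where $\Lambda=\lambda^2-y^2$, since they cannot both use their common stalk.
By \eqref{eq:positions}, crossing sector $i$ has generating function $w_i=z(1-4y^2)+t_iz^2\lambda$.
An anchored piece of order $\alpha$ in that sector lowers $w_i$ by $\alpha z^2\lambda$, so we set $\rho=z^2\lambda\sum_{\alpha\geq1}\alpha z^\alpha=z\lambda y^2$.

The cycles with no pole and at most two hubs are the doubled cycles, counted by \eqref{eq:doubled} and \eqref{eq:J}, and $\sum_i\bigl(2(t_i-2k+4)+2(t_i-2k+6)\bigr)$ cycles with a single piece.
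Their total is $4\sum_it_i^2-24e_1+72$ for $k=6$ and $6\sum_it_i^2-56e_1+372$ for $k=7$.
The other cycles are counted in the following table.
\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.35}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{cc|l|l|l}
poles&hubs&generating function&coefficient of $z^6$&coefficient of $z^7$\\\hline
0&3&$w_1w_2w_3$&$e_3+4e_2-6e_1-24$&$6e_3+4e_2-30e_1+12$\\
1&1&$6z^2(2y+y^2)$&$30$&$36$\\
1&2&$2z^2\sum_i\bigl(\Lambda w_i-2(1+y)\rho\bigr)$&$34e_1-144$&$68e_1-522$\\
1&3&$2z^2\sum_{i<j}\bigl(\Lambda w_iw_j-\lambda\rho(w_i+w_j)+\rho^2\bigr)$&$2e_2+24e_1-18$&$16e_2+48e_1-300$\\
2&2&$3z^4\Lambda^2$&$90$&$228$\\
2&3&$2z^4\sum_i\bigl(\Lambda^2w_i-2\lambda\Lambda\rho\bigr)$&$2e_1+48$&$20e_1+144$
\end{tabular}
\end{center}
Adding everything gives $F=e_3+6e_2+4\sum_it_i^2+30e_1+54$ for $k=6$, and $F=6e_3+20e_2+6\sum_it_i^2+50e_1-30$ for $k=7$.\hfill\qedsymbol

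\section{Concluding remarks}

Because Proposition~\ref{compact} uses compactness, our proof gives no explicit bound on how large $n$ must be.
Some lower bound is necessary, since \eqref{eq:shape} cannot be satisfied unless $n\geq m+2+2m(k-3)$.
It would be interesting to know whether Theorem~\ref{main} holds once $n$ exceeds a polynomial in $k$.

\paragraph{Even and odd lengths.}
The conditions \eqref{eq:shape} for $k=2m$ and $k=2m+1$ differ only in the minimum order of a stalk.
Hence, for $m\geq3$ and large $n$, every planar graph with the maximum number of copies of $C_{2m+1}$ also has the maximum number of copies of $C_{2m}$.
The converse fails exactly when some stalk has $2m-3$ vertices.

\end{document}
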